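# A short proof of the D'Anna–Strazzanti theorem on $\mathfrak m:\mathfrak m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Anna and Strazzanti proved that a one-dimensional Cohen–Macaulay local ring $(R,\mathfrak m)$ is gAGL if and only if $\mathfrak m$ is an almost canonical ideal of $B=\mathfrak m:\mathfrak m$. We give a short proof, under the same hypotheses, using only canonical duality and elementary facts on integral extensions. Both conditions say that $KJ\subseteq J$, where $K$ is the canonical fractional ideal of $R$ and $J$ is the Jacobson radical of $B$. The argument extends to conductors of arbitrary finite birational extensions. It also determines when $B$ is almost Gorenstein, with no hypothesis on the multiplicity.

## 1. The theorem

Throughout, $(R,\mathfrak m)$ is a one-dimensional Cohen–Macaulay local ring with infinite residue field and a canonical module $K$ such that $R\subseteq K\subseteq\overline R$. Here $\overline R$ is the integral closure of $R$ in its total ring of fractions $Q(R)$. These are the hypotheses of [DS, §3]. Put
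$$B=\mathfrak m:\mathfrak m,\qquad J=\text{the Jacobson radical of }B.$$
Colons are taken in the total ring of fractions. Fractional ideals are finitely generated and contain a nonzerodivisor.

Let $(A,\mathfrak n)$ be any one-dimensional Cohen–Macaulay local ring with infinite residue field. Call a fractional ideal $X$ *normalized* if $A\subseteq X\subseteq\overline A$. Every fractional ideal $X$ has a *reduction*, that is, an element $z\in X$ with $X^{n+1}=zX^n$ for some $n$ [HS, §8.3]. Such a $z$ is a unit of $Q(A)$, and $z^{-1}X$ is normalized, because $1\in z^{-1}X\subseteq X^n:X^n\subseteq\overline A$.

**Definitions** ([DS, Definitions 1.1 and 2.3]).

- Let $\omega$ be a normalized canonical module of $A$. A fractional ideal $I$ of $A$ is *almost canonical* if
$$z^{-1}(\omega:I)\subseteq\mathfrak n:\mathfrak n,$$
where $z$ is a reduction of $\omega:I$. Over a nonlocal ring, this is required after localizing at each maximal ideal.
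- The ring $R$ is *gAGL* (generalized almost Gorenstein local) if $\mathfrak mKJ\subseteq R$.

The main theorem of D'Anna and Strazzanti [DS, Theorem 3.4] is the equivalence of (a) and (b) below.

**Theorem 1.** *The following are equivalent:*

- (a) *$R$ is gAGL;*
- (b) *$\mathfrak m$ is an almost canonical ideal of $B$;*
- (c) *$KJ\subseteq J$.*

### Previous work

Goto, Matsuoka and Phuong proved that $B$ is Gorenstein if and only if $R$ is almost Gorenstein of minimal multiplicity [GMP, Theorem 5.1]. Chau, Goto, Kumashiro and Matsuoka determined when $B$ is almost Gorenstein, assuming that $R$ has minimal multiplicity and that $B$ is local with the same residue field [CGKM, §5]. Kobayashi showed, for complete singular $R$, that $R$ is almost Gorenstein if and only if $\mathfrak m$ is a canonical module of $B$ [Ko, Theorem 2.14]. See also [DS, Proposition 3.2] and the work of Barucci cited there.

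D'Anna and Strazzanti proved (a) ⇔ (b) first for numerical semigroups [DS′] and then for rings [DS]. Theirs is the only proof for rings that I know. It rests on:

- criteria for an ideal to be almost canonical [DS, 1.3, 1.6, 1.8, 3.3];
- a normalized canonical module of $B$, built from a reduction of $\mathfrak m$ [DS, 3.1];
- a separate treatment of almost Gorenstein rings and of the case where $B$ is Gorenstein [DS, 3.2];
- a description of the gAGL property through all minimal generating sets of $\mathfrak m$, proved by an exchange argument [DS, 2.1, 2.2].

The two implications are then proved by different arguments.

### What is new

The proof below goes through condition (c) and needs none of those four ingredients. It quotes no result of [DS]. The idea is to compute the canonical dual of $\mathfrak m$ over $B$ *without normalizing the canonical module of $B$*. That dual is $KB$, which is visibly normalized already, so the definition of "almost canonical" reads as (c). The only lemma needed is the one showing that this definition is independent of choices.

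Section 4 gives two further consequences of the argument, which I have not seen stated elsewhere.

The individual identities used are not new. The module $K:\mathfrak m=KB$ appears in [CGKM, §5] for rings of minimal multiplicity, and the inclusion $K:\mathfrak m\subseteq\overline R$ is used in the proof of [Ko, Theorem 2.14]. In the language of Dao, Maitra and Sridhar [DMS, §4], condition (c) says that $J$ is an $\omega_R$-Ulrich module.

## 2. Background

We use two textbook facts about canonical modules [BH, §3.3].

**(F1)** $K:K=R$, and $K:(K:X)=X$ for every fractional ideal $X$ of $R$.

**(F2)** Let $S$ be a ring with $R\subseteq S\subseteq Q(R)$ that is finite over $R$, and let $\mathfrak p$ be a maximal ideal of $S$. Then the localization at $\mathfrak p$ of $K:S\cong\operatorname{Hom}_R(S,K)$ is a canonical module of $S_{\mathfrak p}$. By uniqueness of canonical modules, every canonical fractional ideal of $S_{\mathfrak p}$ is a multiple of $(K:S)_{\mathfrak p}$ by a unit of $Q(S_{\mathfrak p})$.

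For local $S$, the first assertion of (F2) is [BH, Theorem 3.3.7(b)], and the general case follows by completion.

Such a ring $S$, for example $B$, is semilocal and lies in $\overline R$. Each $S_{\mathfrak p}$ is one-dimensional and Cohen–Macaulay, with infinite residue field and total ring of fractions $Q(R)_{\mathfrak p}$. Colons of fractional ideals commute with localization. Dividing $(K:S)_{\mathfrak p}$ by a reduction gives a normalized canonical module, so the definition of an almost canonical ideal makes sense over $S$.

**Lemma 2.** *Let $c$ be a unit of $Q(A)$, and suppose that $X$ and $cX$ are both normalized. Then $X\subseteq\mathfrak n:\mathfrak n$ if and only if $cX\subseteq\mathfrak n:\mathfrak n$.*

*Proof.* Suppose that $X$ lies in the ring $D=\mathfrak n:\mathfrak n$. Since $1\in cX$, we have $c^{-1}\in X\subseteq D$. Since $1\in X$, we have $c\in cX\subseteq\overline A$, and an equation of integral dependence gives $c\in A[c^{-1}]\subseteq D$. Hence $cX\subseteq D$. The converse is symmetric. ∎

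## 3. Proof of Theorem 1

If $R$ is a discrete valuation ring, then $K=B=R$ and $\mathfrak m$ is principal, so all three conditions hold.

Otherwise $\mathfrak m$ is not principal, so $x\mathfrak m\subseteq R$ forces $x\mathfrak m\subseteq\mathfrak m$. Thus $R:\mathfrak m=B$. Moreover $B/R\cong\operatorname{Ext}^1_R(R/\mathfrak m,R)\neq0$, so $R:B$ is a proper ideal containing $\mathfrak m$. Thus $R:B=\mathfrak m$.

**(a) ⇔ (c).** Condition (a) says that $KJ\subseteq R:\mathfrak m=B$. We always have $KJ\subseteq J\overline R$, and $J\overline R\cap B=J$ by lying over for the integral extension $B\subseteq\overline R$. So $KJ\subseteq B$ if and only if $KJ\subseteq J$.

**(b) ⇔ (c).** We have $\mathfrak m=R:B=(K:K):B=K:KB$. Since $\mathfrak mB=\mathfrak m$, (F1) gives
$$(K:B):\mathfrak m\;=\;K:\mathfrak m\;=\;KB.\tag{$*$}$$

Let $\mathfrak p$ be a maximal ideal of $B$. The local ring $B_{\mathfrak p}$ has maximal ideal $J_{\mathfrak p}$. Choose any $\omega$ and $z$ as in the definition, for its ideal $\mathfrak m_{\mathfrak p}$. By (F2) and $(*)$, the normalized fractional ideal $z^{-1}(\omega:\mathfrak m_{\mathfrak p})$ is a multiple of $(KB)_{\mathfrak p}$ by a unit of $Q(B_{\mathfrak p})$. But $(KB)_{\mathfrak p}$ is also normalized, because $B\subseteq KB\subseteq\overline R$. By Lemma 2,
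$$\mathfrak m_{\mathfrak p}\text{ is almost canonical}\iff (KB)_{\mathfrak p}\subseteq J_{\mathfrak p}:J_{\mathfrak p}\iff (KJ)_{\mathfrak p}\subseteq J_{\mathfrak p}.$$
This holds for every $\mathfrak p$ if and only if $KJ\subseteq J$. ∎

## 4. Two consequences

This section is not needed for Theorem 1.

The proof of (b) ⇔ (c) used only that $B$ is a finite birational extension of $R$ with conductor $\mathfrak m$. It therefore proves more.

**Proposition 3.** *Let $S$ be a ring with $R\subseteq S\subseteq Q(R)$ that is finite over $R$, and let $J(S)$ be its Jacobson radical. The conductor $\mathfrak c=R:S$ is an almost canonical ideal of $S$ if and only if $KJ(S)\subseteq J(S)$.*

*Proof.* We have $\mathfrak c=(K:K):S=K:KS$ and $\mathfrak cS=\mathfrak c$. Hence $(K:S):\mathfrak c=K:\mathfrak c=KS$. The paragraph following $(*)$ now applies word for word, with $S,\mathfrak c,J(S)$ in place of $B,\mathfrak m,J$. ∎

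This is the "almost" counterpart of the fact that $R:S$ is a canonical module of $S$ exactly when $S$ is $\omega_R$-Ulrich [DMS, §5].

We can also answer the question in the title of [DS] without assuming minimal multiplicity. Recall that $(A,\mathfrak n)$ is *almost Gorenstein* if $\omega\mathfrak n\subseteq\mathfrak n$ for a normalized canonical module $\omega$. By Lemma 2, the choice of $\omega$ is irrelevant. A nonlocal ring is almost Gorenstein if all its localizations at maximal ideals are.

**Proposition 4.** *Let $\alpha$ be a reduction of $\mathfrak m$. Then $B$ is almost Gorenstein if and only if $R$ is gAGL and $\mathfrak mJ=\alpha J$.*

*Proof.* If $R$ is a discrete valuation ring, all the conditions hold. Otherwise $B=R:\mathfrak m=K:\mathfrak mK$, so $K:B=\mathfrak mK$ by (F1). (This identity also appears in the proof of [DS, Proposition 1.6].)

Put $M=\alpha^{-1}\mathfrak m$, so that $1\in M\subseteq\overline R$. Then $MK=\alpha^{-1}(K:B)$ is a $B$-module that contains $1$ and lies in $\overline R$. By (F2), it localizes to a normalized canonical module at each maximal ideal of $B$. Hence $B$ is almost Gorenstein if and only if $MKJ\subseteq J$.

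Since $M$ and $K$ both contain $1$, this holds if and only if both $KJ\subseteq J$ and $MJ\subseteq J$. The first inclusion says that $R$ is gAGL, by Theorem 1. The second says that $\mathfrak mJ=\alpha J$. ∎

If $R$ has minimal multiplicity, that is, $\mathfrak m^2=\alpha\mathfrak m$, then $M\subseteq B$ and the condition $\mathfrak mJ=\alpha J$ is automatic. We recover [DS, Corollary 3.6]: if $B$ is almost Gorenstein then $R$ is gAGL, and the converse holds when $R$ has minimal multiplicity.

In general the extra condition is needed. The gAGL ring $R=k[[t^6,t^7,t^{15},t^{17}]]$ of [DS, Example 3.7] has $B=k[[t^6,t^7,t^8,t^{11}]]$. Here $t^7\cdot t^8\in\mathfrak mJ\setminus t^6J$, which explains why $B$ is not almost Gorenstein.
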